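\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}

\title[Sharp Laplacian and volume comparison]{Sharp Laplacian and volume
comparison theorems on complete K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

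\begin{document}

\begin{abstract}
We find the optimal global upper bound for the Laplacian of the distance
function on K\"ahler manifolds whose symmetrized curvature operator exceeds
that of $\CP^n$ by a $k$-semipositive operator. A bound exists exactly when
$k\le (n+1)/2$, and beyond an explicit radius it is larger than the value in
$\CP^n$. Nevertheless, we prove that geodesic balls of every radius satisfy the
sharp volume comparison with $\CP^n$. This requires only lower bounds for the
Ricci and orthogonal Ricci curvatures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a complete Riemannian manifold, a lower Ricci bound controls the Laplacian
of the distance function $r=d(p,\cdot)$ on
$\Omega_p=M\setminus(\cut(p)\cup\{p\})$. The diameter estimate of Myers and the
volume estimates of Bishop and Gromov all follow from this one inequality.

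For a K\"ahler manifold of complex dimension $n\ge2$, one wants to compare
instead with the simply connected space $M_c$ of constant holomorphic sectional
curvature $2c$. When $c>0$ we usually rescale to $c=2$. Then $M_2=\CP^n$ has
diameter $\pi/2$, and its Laplacian $\Delta r$ and ball volumes are
\[
\Lambda_0(r)=2(n-1)\cot r+2\cot 2r,\qquad
V_0(R)=\frac{\pi^n}{n!}\sin^{2n}\big(\min\{R,\pi/2\}\big).
\]
Li and Wang \cite{LW} proved Laplacian and volume comparison with $M_c$ under a
lower bound for the bisectional curvature. Ni and Zheng \cite{NZ} needed only
lower bounds for the holomorphic sectional curvature $H$ and for the orthogonal
Ricci curvature $\Ric^\perp(v)=\Ric(v,v)-H(v)$, $|v|=1$. Under a Ricci bound
alone, G.~Liu obtained the volume comparison for sufficiently small balls of a
real analytic metric \cite{Liu11}, and for $U(n)$-invariant metrics
\cite{Liu14}. For the total volume, Zhang \cite{Zha} proved that
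\begin{equation}\label{zhang}
\Ric\ge 2(n+1)g\quad\Longrightarrow\quad \Vol(M)\le \Vol(M_2),
\end{equation}
with equality only for $M_2$. Datar and Seshadri \cite{DS} have recently
extended \eqref{zhang} to a lower bound for the mean RC curvature, which covers
the case $H\ge4$.

The \emph{symmetrized} (or Calabi) \emph{curvature operator} is the Hermitian
operator on $\Sym^2T^{1,0}M$ given by
$\langle\sR a,b\rangle=R_{i\bar jk\bar l}a^{ik}\overline{b^{jl}}$; see
\cite{CV,BNPSW}. On $M_c$ it equals $2c\cdot\id$. For an integer
$1\le k\le n(n+1)/2$, an operator is $k$-semipositive ($k$-positive) if the sum
of its $k$ smallest eigenvalues is nonnegative (positive). Fan, Xiong and Yang
\cite{FXY} studied complete K\"ahler manifolds such that
\begin{equation*}\tag{$P_{k,c}$}
\sR-2c\cdot\id\ \text{ is $k$-semipositive.}
\end{equation*}
This condition weakens as $k$ grows, and the case $k=1$ is covered by
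\cite{LW}. Put
\[
\theta=\frac{2(k-1)}{n-1},\qquad \nu=\frac{4k}{4k-3},\qquad
r_*=\arccos\sqrt\theta\quad(\text{if }\theta\le1).
\]
The main results of \cite{FXY} give the Laplacian comparison with $M_c$
globally if $c<0$ and $k\le(n+1)/2$, but only locally if $c>0$ and $k<(n+1)/2$.
For $c=2$ their proof covers $r\le r_*$. They also show that $(P_{k,2})$ with
$k\le n$ forces $\diam M\le\pi/\sqrt\nu$.

Our first result is a global comparison for positive $c$ which includes the
endpoint $k=(n+1)/2$. For $2\le k\le (n+1)/2$, define $\Lambda$ on
$(0,\pi/\sqrt\nu)$ as follows. If $\theta=1$, let
$\Lambda(r)=(2n-1)\sqrt\nu\cot(\sqrt\nu\,r)$. If $\theta<1$, let
\begin{equation}\label{Lambda}
\Lambda(r)=\begin{cases}
\Lambda_0(r),& r\le r_*,\\[2pt]
\Lambda_0(u)-\dfrac{\cos u-\sqrt\theta}{\sin^3u}
\Big(2(n-1)+\dfrac1{\sqrt\theta\cos u}\Big),& r>r_*,
\end{cases}
\end{equation}
where $u\in(0,r_*)$ is the unique solution of
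\begin{equation}\label{defu}
r=u+\frac1{\sqrt\nu}\arccot\frac{a(u)}{\sqrt\nu},\qquad
a(u)=\frac{\sin u}{\cos u-\sqrt\theta}-\cot u,
\end{equation}
and $\arccot$ takes values in $(0,\pi)$.

\begin{thm}\label{A}
Let $M$ be a complete K\"ahler manifold satisfying $(P_{k,2})$ with
$2\le k\le(n+1)/2$. Then $\Delta r\le\Lambda(r)$ on $\Omega_p$ for every
$p\in M$.
\end{thm}

Neither the function $\Lambda$ nor the range of $k$ can be improved. Let
$D(n,k)$ be the supremum of the diameters of complete K\"ahler $n$-folds
satisfying $(P_{k,2})$.

\begin{thm}\label{B}
Consider the supremum of $\Delta r(q)$ over all complete K\"ahler $n$-folds
satisfying $(P_{k,c})$, all points $p$, and all $q\in\Omega_p$ with
$r(q)=\ell$.
\begin{enumerate}
\item If $c=2$ and $2\le k\le(n+1)/2$, it equals $\Lambda(\ell)$ for every
$\ell\in(0,D(n,k))$. Moreover, $\Lambda>\Lambda_0$ on $(r_*,\pi/2)$.
\item If $c\in\mathbb R$ and $k>(n+1)/2$, it is $+\infty$ for every
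$\ell\in(0,\diam M_c)$.
\end{enumerate}
Furthermore, $D(n,k)>\pi/2$ for every $k\ge2$.
\end{thm}

Thus, for $k\ge2$, the Laplacian comparison with $\CP^n$ is false at every
radius beyond $r_*$. The diameter comparison is false too, and hence so is the
monotonicity of $\Vol B(p,R)/V_0(R)$. The main result of this paper is that
Bishop's inequality survives.

\begin{thm}\label{C}
Let $(M,g)$ be a complete K\"ahler manifold with
\begin{equation}\label{hyp}
\Ric\ge2(n+1)g\quad\text{and}\quad \Ric^\perp\ge2(n-1).
\end{equation}
This holds in particular under $(P_{k,2})$ with $k\le(n+1)/2$. Then
\[
\Vol B(p,R)\le V_0(R)\qquad\text{for all }p\in M\text{ and all }R>0 .
\]
If equality holds for some $p$ and $R$, then $B(p,R)$ is holomorphically
isometric to a ball of radius $R$ in $M_2$.
\end{thm}

The method of \cite{FXY} gives this under $(P_{k,2})$ for $R\le r_*$, a range
which is empty when $k=(n+1)/2$. The comparisons for balls of all radii in
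\cite{LW,NZ,FXY} all require $H\ge4$, whereas \eqref{hyp} gives no uniform
lower bound for $H$. Our proof applies a Bochner formula to the invariant
density of a nearly degenerate elliptic operator which, in the limit, does not
differentiate in the direction $J\nabla r$. This yields one integral inequality
for each radius, and Bishop's inequality is a positive superposition of them.

For the total volume we reach the optimal range of $k$.

\begin{thm}\label{D}
If a complete K\"ahler manifold $M$ satisfies $(P_{k,c})$ with $c>0$ and
$k\le n$, then $\Vol(M)\le\Vol(M_c)$. Equality holds only if $M$ is
holomorphically isometric to $M_c$. For $k>n$ the volume can be infinite.
\end{thm}

This is new for $k>(n+1)/2$. We use the jet method of \cite{DS}, replacing its
estimate of a trace by an estimate of a determinant.

We do not determine the exact value of $D(n,k)$. We also do not know whether
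Theorem~\ref{C} holds under the Ricci bound alone, or under $(P_{n,2})$.

\section{Index forms and curvature inequalities}

This section collects the tools that we take from \cite{NZ,FXY}. From now on
$m=n-1$.

\begin{lemma}\label{weights}
Let $S$ be a $k$-semipositive Hermitian operator and let $V_i$ be orthonormal
vectors. If $w_i\ge0$ and $k\max w_i\le\sum w_i$, then
$\sum w_i\langle SV_i,V_i\rangle\ge0$.
\end{lemma}

\begin{proof}
We may assume $\sum w_i=k$. Then $0\le w_i\le1$, so $w$ is a convex combination
of indicator vectors of $k$-element sets. The trace of $S$ on a $k$-plane is
nonnegative.
\end{proof}

Assume $(P_{k,2})$ with $k\le(n+1)/2$, so that $k\le m$. Given a unit vector
$v$, complete $E=(v-\sqrt{-1}Jv)/\sqrt2$ to a unitary basis $E,E_1,\dots,E_m$.
Give $E\otimes E$ the weight $f^2$, and give each
$(E\otimes E_i+E_i\otimes E)/\sqrt2$ the weight $h^2/2$. We recover
\cite[Lemma~3.1]{FXY}:
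\begin{equation}\label{mixed}
(H(v)-4)f^2+(\Ric^\perp(v)-2m)h^2\ge0\qquad\text{if } h^2\ge\theta f^2 .
\end{equation}
The choices $f=h$ and $f=0$ give \eqref{hyp}.

On $\Omega_p$ write $\alpha=\nabla^2r(J\nabla r,J\nabla r)$ and
$\Delta^\perp r=\Delta r-\alpha$. Let $\gamma:[0,\ell]\to M$ be the unit-speed
minimal geodesic from $p$ to $q\in\Omega_p$, and let $f(0)=h(0)=0$ and
$f(\ell)=h(\ell)=1$. Apply the index lemma to $fJ\gamma'$ and to the fields
$he$, where $e\perp\gamma',J\gamma'$ is parallel. This gives
\begin{equation}\label{index}
\alpha(q)\le\int_0^\ell \big(f'^2-H(\gamma')f^2\big),\qquad
\Delta^\perp r(q)\le\int_0^\ell\big(2mh'^2-\Ric^\perp(\gamma')h^2\big).
\end{equation}
In particular, as in \cite{NZ}, $\Ric^\perp\ge2m$ implies
\begin{equation}\label{perp}
\Delta^\perp r\le2m\cot r ,
\end{equation}
and equality at $q$ forces all the fields $(\sin t)\,e(t)$ to be Jacobi fields.

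Finally, for a bounded function $\beta\ge0$ on $[0,\ell]$, let $F$ and $G$
solve
\begin{equation}\label{FG}
F''+\big(2c-4(k-1)\beta\big)F=0,\qquad G''+(c/2+\beta)G=0,
\end{equation}
with $F(0)=G(0)=0$ and $F'(0)=G'(0)>0$. We call $\beta$ \emph{admissible} if
$F,G>0$ on $(0,\ell]$, and we then set
\[
\mathcal D_\beta=\frac{F'(\ell)}{F(\ell)}+2m\frac{G'(\ell)}{G(\ell)} .
\]

\section{Comparison theorems for the symmetrized curvature operator}

Here we prove Theorems~\ref{A} and~\ref{D}.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $q\in\Omega_p$ and $\ell=r(q)$. The diameter bound of \cite{FXY} gives
$\ell<\pi/\sqrt\nu$. By \eqref{mixed} and \eqref{index},
\[
\Delta r(q)\le Q(f,h):=\int_0^\ell\big(f'^2-4f^2+2m(h'^2-h^2)\big)
\qquad\text{whenever }h^2\ge\theta f^2 .
\]
If $\beta$ is admissible, $f=F/F(\ell)$ and $h=G/G(\ell)$, then integration by
parts gives
\[
Q(f,h)=\mathcal D_\beta+2m\int_0^\ell\beta\,(h^2-\theta f^2).
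\]
Take $\beta=(\nu-1)\mathbf 1_{[0,s]}$, so that both equations \eqref{FG} read
$y''+\nu y=0$ on $[0,s]$. It suffices to choose $s$ so that $\beta$ is
admissible, $\mathcal D_\beta=\Lambda(\ell)$, and $h^2\ge\theta f^2$ with
equality on $[0,s]$.

If $\theta=1$, take $s=\ell$. If $\ell\le r_*$, take $s=0$; then
$h/f=\cos\ell/\cos t\ge\sqrt\theta$.

Suppose now that $\theta<1$ and $\ell>r_*$. The function $a$ in \eqref{defu}
runs from $-\infty$ to $+\infty$ on $(0,r_*)$, and
\[
a'-a^2=1+\frac{3\cos u}{\cos u-\sqrt\theta}>4>\nu .
\]
So the expression for $r$ in \eqref{defu} decreases strictly from
$\pi/\sqrt\nu$ to $r_*$, and it takes the value $\ell$ at exactly one $u$. Take
$s=\ell-u$ and normalize $F(s)=G(s)=1$. Then $F'(s)=G'(s)=a(u)$, whence
\[
G(\ell)=\cos u+a\sin u=\frac{\sin^2u}{\cos u-\sqrt\theta},\qquad
F(\ell)=G(\ell)\cos u-\sin^2u=\sqrt\theta\,G(\ell).
\]
These values are positive, $s<\pi/\sqrt\nu$ and $u<\pi/2$. Hence $\beta$ is
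admissible. We have $F=G$ on $[0,s]$, and $F\le G$ on $[s,\ell]$ because
$(F'G-FG')'=-3FG$ there. So $h/f=\sqrt\theta\,G/F\ge\sqrt\theta$, with equality
on $(0,s]$. Finally,
\[
\frac{G'(\ell)}{G(\ell)}=\cot u-\frac1{G(\ell)\sin u},\qquad
\frac{F'(\ell)}{F(\ell)}=2\cot2u-\frac2{F(\ell)\sin2u},
\]
which gives $\mathcal D_\beta=\Lambda(\ell)$.
\end{proof}

For the rest of this section we rescale to $c=1$, so that
$\Vol(M)/\Vol(M_1)=\int_M(\omega/2\pi)^n$. For Hermitian endomorphisms $A,B$ of
$T^{1,0}M$, put $\Rm(A,B)=R_{i\bar jk\bar l}A^{i\bar j}B^{k\bar l}$. Suppose
that $A=\diag(a_i)$ and $B=\diag(b_i)$ in a unitary basis, and let $V_{ij}$,
$i\le j$, be the induced unitary basis of $\Sym^2$. Then
\begin{equation}\label{AB}
\Rm(A,B)=\sum_{i\le j}w_{ij}\langle\sR V_{ij},V_{ij}\rangle,\qquad
w_{ij}=\frac{a_ib_j+a_jb_i}2,
\end{equation}
and $2\sum w_{ij}=\tr A\tr B+\tr AB$.

\begin{lemma}\label{det}
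Assume $(P_{n,1})$. Let $B>0$ satisfy $\Rm(A,B)\le\tr A$ for all $A\ge0$, and
put $t=n(\det B)^{1/n}/\tr B\in(0,1]$. Then
\[
\tr B\le\frac{2n-1}{2n+\frac mnt^2},\qquad
(n+1)(\det B)^{1/n}\le\frac{(2n+\frac mn)\,t}{2n+\frac mnt^2}.
\]
The last expression increases strictly on $[0,1]$ to the value $1$.
\end{lemma}

\begin{proof}
Write $B/\tr B=\diag(b_i)$ and take $a_i=1-b_i/2$. The weights of the pair
$(A,B/\tr B)$ satisfy $2w_{ij}=1-(1-b_i)(1-b_j)\le1$. By the AM--GM inequality,
\[
2\sum w_{ij}=n+\frac12\sum_{i\ne j}b_ib_j\ge n+\frac m{2n}t^2 .
\]
So Lemma~\ref{weights} applies to $\sR-2\cdot\id$ and gives
\[
\Big(n+\frac m{2n}t^2\Big)\tr B\le\Rm(A,B)\le n-\frac12 .
\]
This is the first inequality. Multiplying it by $(n+1)t/n$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
We may assume $k=n$, and $M$ is compact by \cite{FXY}. Apply \eqref{AB} and
Lemma~\ref{weights} with $A=I$ and $B=\diag(1,1,0,\dots,0)$. This shows that
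the Ricci form is $2$-positive, so $H^{2,0}(M)=0$ by Bochner's theorem. Round
$d[\omega]/2\pi$ to an integral class. We obtain Hermitian holomorphic line
bundles $L=L_d$ with curvature form $d\cdot\omega+O(1)$ as $d\to\infty$. By
Kodaira vanishing and Riemann--Roch, $N=h^0(L)$ satisfies
\[
n!\,N/d^n\longrightarrow v:=\Vol(M)/\Vol(M_1).
\]

As in \cite{DS}, the wedge product of the $l$-jets of a basis of $H^0(L)$ is a
nonzero section of $\bigwedge^NJ^lL$ when $l$ is large. This bundle has a
filtration whose quotients are of the form $\mathcal F\otimes L^N$, where
$\mathcal F=\bigotimes_i\bigwedge^{N_i}\Sym^iT^*M$ and $\sum N_i=N$. Hence one
such quotient has a nonzero holomorphic section $\sigma$.

A Hermitian endomorphism $P$ of $T^{1,0}M$ acts on $T^*M$ by its transpose, and
on $\mathcal F$ as a derivation. Where $\sigma\ne0$, define a Hermitian
endomorphism $B$ by
\[
\tr(PB)=\frac{\langle P\sigma,\sigma\rangle}{dN|\sigma|^2}+\frac{\tr P}{2d}
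\qquad\text{for all }P .
\]
Then $B>0$, and $\tr B$ is constant on $M$. Let $P>0$ have eigenvalues
$\mathbf p=(p_1,\dots,p_n)$. Each eigenvalue of $P$ on $\mathcal F$ is a sum of
the numbers $\mathbf p\cdot\mathbf i$ over $N$ distinct multi-indices
$\mathbf i$. After adding $\frac N2\tr P$, this sum becomes the integral of
$\mathbf p\cdot y$ over $N$ disjoint unit cubes in $\mathbb R_+^n$. That
integral is at least the integral over the simplex
$\{\mathbf p\cdot y\le\text{const}\}$ of volume $N$. Therefore
\[
d\,\tr(PB)\ge\frac n{n+1}(n!\,N\det P)^{1/n}.
\]
The choice $P=B^{-1}$ gives
\begin{equation}\label{detB}
(n+1)^n\det B\ge n!\,N/d^n=v+o(1).
\end{equation}
On the other hand, the Bochner inequality for holomorphic sections gives
\begin{equation}\label{PL}
\frac1{dN}A^{i\bar j}\partial_i\partial_{\bar j}\log|\sigma|^2
\ge\Rm(A,B)-(1+C/d)\tr A\qquad(A\ge0),
\end{equation}
with $C$ independent of $d$. So at a maximum of $|\sigma|$, Lemma~\ref{det}
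applies to $B/(1+C/d)$. Together with \eqref{detB} this proves $v\le1$.

Suppose that $v=1$. Then $t\to1$ in Lemma~\ref{det}, so
$\tr B\le\frac n{n+1}+o(1)$. This bound and \eqref{detB} hold wherever
$\sigma\neq0$, so $B\to I/(n+1)$ uniformly. Since $\log|\sigma|^2$ is
quasi-plurisubharmonic, we may integrate \eqref{PL} with $A=I$. In the limit we
get $\int_M\tr(\sR-2\cdot\id)\le0$. As $n<n(n+1)/2$, an $n$-semipositive
operator on $\Sym^2$ has positive trace unless it vanishes. Hence
$\sR=2\cdot\id$, and $M=M_1$.

Finally, $\CP^{n-1}\times\mathbb C$ has $n$ zero eigenvalues, and its other
eigenvalues are large if the first factor is small. It then satisfies
$(P_{n+1,c})$.
\end{proof}

\section{Comparison theorems for Ricci and orthogonal Ricci curvature}

Here we prove Theorem~\ref{C}. Assume \eqref{hyp}, so that $M$ is compact, and
write $B_s=B(p,s)$ and $V(s)=\Vol B_s$. We use freely the Euclidean Laplacian
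and volume comparisons that follow from $\Ric\ge0$.

Split the Hessian of a function $u$ into its $J$-invariant part $\nabla^2_+u$
and its $J$-anti-invariant part $\nabla^2_-u$. Stokes' theorem gives
$\int(\ddb u)^2\wedge\omega^{n-2}=0$, that is,
$2\int|\nabla_+^2u|^2=\int(\Delta u)^2$. Bochner's formula therefore becomes
\[
\int\big((\Delta u)^2-2|\nabla_-^2u|^2\big)=2\int\Ric(\nabla u,\nabla u).
\]
This splitting is also the starting point of \cite{Liu14}. On $\Omega_p$ define
\[
\Box u=\nabla^2u(\nabla r,\nabla r)-\nabla^2u(J\nabla r,J\nabla r).
\]
Then $(\Box u)^2\le2|\nabla_-^2u|^2$. So for $u\in W^{2,2}(M)$,
\begin{equation}\label{bochner}
\int_M\big((\Delta u)^2-(\Box u)^2\big)\ge2\int_M\Ric(\nabla u,\nabla u)
\ge4(n+1)\int_M|\nabla u|^2 .
\end{equation}
Because of the cut locus, \eqref{bochner} cannot be applied to functions of
$r$. The next lemma is a substitute, obtained by duality.

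\begin{lemma}\label{dual}
Let $\xi\in C_c^\infty(\Omega_p)$ with $0\le\xi<1$, and put
$L=\Delta+\xi\Box$. Let $\chi$ be a semiconcave function on $M$, and let
$b\in W^{1,2}(M)$ satisfy $\int b\ge0$. Then
\[
\int_M\Big(b^2-\frac{|\nabla b|^2}{4(n+1)}\Big)
\le\int_M\frac{(b+L\chi)_+^2}{1-\xi^2},
\]
where $L\chi$ is computed pointwise almost everywhere.
\end{lemma}

\begin{proof}
The operator $L$ is elliptic with smooth coefficients. It has index zero, and
its kernel consists of the constants. So $\ker L^*$ is spanned by one smooth
function. This function does not change sign. Otherwise some positive function
would be orthogonal to it, and so would have the form $Lu$, which is impossible
at a maximum of $u$. Thus there is a smooth $\rho\ge0$ with $L^*\rho=0$ and
$\int\rho=\int b$.

Solve $\Delta u=\rho-b$. By \eqref{bochner},
\begin{align*}
0=2\int\rho\,Lu&\ge\int\big(2\rho\Delta u-\xi^2\rho^2-(\Box u)^2\big)\\
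&\ge\int\big((1-\xi^2)\rho^2-b^2+4(n+1)|\nabla u|^2\big).
\end{align*}
Moreover,
\[
\int\Big(4(n+1)|\nabla u|^2+\frac{|\nabla b|^2}{4(n+1)}\Big)
\ge2\int\langle\nabla u,\nabla b\rangle=2\int(b^2-b\rho).
\]
Combining the two, we get
\[
\int\Big(b^2-\frac{|\nabla b|^2}{4(n+1)}\Big)
\le\int\big(2b\rho-(1-\xi^2)\rho^2\big).
\]
The distributional Hessian of $\chi$ is a measure whose singular part is
negative semidefinite. Since $L^*\rho=0$ and $\rho\ge0$, it follows that
$\int\rho\,L\chi\ge0$. Add $2\int\rho\,L\chi$ to the right-hand side, and
maximize the integrand pointwise over $\rho\ge0$.
\end{proof}

We now choose the test functions. For $0<r<\pi/2$ put
\begin{gather*}
x=\sin^2r,\qquad z=\sin r\cos r,\qquad Z=\sin^nr\cos r,\\
W=zZ,\qquad j=Z^2/z,\qquad \lambda=n-(n+1)x .
\end{gather*}
Then $j=\sin^{2n-1}r\cos r$ is the volume density of $M_2$, and
\[
zZ'=\lambda Z,\qquad z'+mz\cot r=\lambda,\qquad \lambda'=-2(n+1)z .
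\]
For $0<r\le s<\pi/2$ define
\[
\tau_s(r)=\int_r^s\frac{dt}{W(t)},\qquad w_s=\tfrac12Z(s)\,z\tau_s,\qquad
b_s=Z(s)\Big(\frac1Z-\lambda\tau_s\Big).
\]
Differentiation gives
\begin{equation}\label{ode}
2w_s'+2mw_s\cot r+b_s=0,\qquad b_s'=4(n+1)w_s\ge0,
\end{equation}
and we have $w_s(s)=0$, $b_s(s)=1$. Put $\phi_s=b_s^2-b_s'^2/(4(n+1))$. Since
$W(Z\tau_s^2)'=\lambda Z^2\tau_s^2-2Z\tau_s$, one more differentiation gives
\begin{equation}\label{phi}
j\phi_s=\tfrac12Z(s)^2\big(W(Z\tau_s^2)'\big)' .
\end{equation}
As $r\to0$ we have $Z\tau_s\to1/n$. From \eqref{phi}, and from
$jb_s=Z(s)(Z/z-ZZ'\tau_s)$, we obtain
\begin{equation}\label{model}
\int_0^sj\phi_s\,dr=\frac{Z(s)^2}{2n},\qquad
\int_0^sjb_s\,dr=\frac{Z(s)}2\int_0^s\frac Zz\,dr>0 .
\end{equation}

Set $w_s=0$ and $b_s=\phi_s=1$ for $r>s$, and regard these as functions on $M$.
For $r\le s\le R<\pi/2$ we have $w_s\le Cs^nr^{1-n}$ and
$|b_s|\le1+Cs^{n+1}r^{1-n}$, with $C=C(n,R)$. Hence $b_s\in W^{1,2}(M)$ and
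\begin{equation}\label{L1}
\int_{B_s}|\phi_s|\le Cs^{2n}.
\end{equation}
The same bounds show that $\int_Mb_s$ and $\int_{B_s}\phi_s$ are continuous in
$s$.

\begin{lemma}\label{family}
If $s<\pi/2$ and $\int_Mb_s\ge0$, then
\begin{equation}\label{Is}
\int_{B_s}\phi_s\le\frac{\pi^n}{n!}Z(s)^2 .
\end{equation}
For $M=M_2$ equality holds for every $s$.
\end{lemma}

\begin{proof}
The last assertion is \eqref{model}. Fix $\eps\in(0,s)$. Let $w=w_s$ for
$r\ge\eps$, and $w=w_s(\eps)r/\eps$ for $r\le\eps$. Put $\chi=\int_0^rw$. The
function $w$ is nonnegative and Lipschitz, $r$ is locally semiconcave on
$M\setminus\{p\}$, and $\chi$ is smooth near $p$. So $\chi$ is semiconcave.

Apply Lemma~\ref{dual} with $b=b_s$ and with $\xi$ supported in
$\Omega_p\cap\{\eps<r<s\}$. Outside $B_s$ both integrands equal $1$, and they
cancel. On $\Omega_p\cap\{\eps<r<s\}$,
\[
b+L\chi=\xi\,(b+2w'+w\Delta^\perp r)+(1-\xi)(b+w'+w\Delta r)
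\le C_\eps(1-\xi),
\]
by \eqref{perp} and \eqref{ode}. So this region contributes at most
$C_\eps^2\int(1-\xi)$, which tends to $0$ as $\xi\to1$ almost everywhere there.
On $B_\eps$ we have $b+\Delta\chi\le1+2nw_s(\eps)/\eps$. Therefore
\[
\int_{B_s}\phi_s\le\frac{\pi^n}{n!}
\big(\eps^n+2n\,\eps^{n-1}w_s(\eps)\big)^2 .
\]
Finally, $2n\,\eps^{n-1}w_s(\eps)\to Z(s)$ as $\eps\to0$.
\end{proof}

The functions $\phi_s$ need not be positive or monotone. What makes \eqref{Is}
useful is the following fact.

\begin{lemma}\label{super}
For each $R<\pi/2$ there is a continuous function $\kappa>0$ on $(0,R)$, with
$\kappa(s)=O(s^{1-2n})$, such that
\begin{equation}\label{one}
1=\phi_R(r)+\int_r^R\kappa(s)\,\phi_s(r)\,ds\qquad(0<r<R).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
e=\int_r^Rj,\qquad \zeta=\int_r^R\frac eW,\qquad y=\frac\zeta Z,\qquad
\psi=\frac{Z\zeta}e,\qquad \mu=n+2-(n+5)x,
\]
and let $\partial=W\frac d{dr}$. Using $(zW)'=\mu W$, we compute
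\begin{gather*}
\partial y=-e/Z-\lambda\zeta,\qquad
\partial^2y=Z^2+2\lambda e+2(n+1)zW\zeta,\\
(\partial^2y)'=-Z^2\kappa,\qquad\text{where}\quad
\kappa=2(n+1)(3-\mu\psi)\,e/j .
\end{gather*}
Taylor's formula at $R$, in the variable $\int dr/W$, reads
\[
y(r)=\tfrac12Z(R)^2\tau_R(r)^2
+\int_r^R\kappa(s)\,\tfrac12Z(s)^2\tau_s(r)^2\,ds .
\]
Apply the operator $y\mapsto j^{-1}(W(Zy)')'$. We may differentiate twice under
the integral sign, because $\tau_s^2$ vanishes to second order at $r=s$. By
\eqref{phi} the result is \eqref{one}. It remains to prove that $\psi\le1$ and
$\mu\psi<3$.

We have $\psi>0$, $\psi\to0$ as $r\to R$, and
\[
z\psi'=K\psi-1,\qquad K=\lambda+Z^2/e .
\]
Now $2ne\le1-x^n$, and
$(1+x)\sum_{i=0}^{n-1}x^i=\sum_{i=0}^{n-1}(x^i+x^{n-i})\le n(1+x^n)$. Hence
\[
K\ge\frac{n(1+x^n)}{1+x+\dots+x^{n-1}}-x\ge1 .
\]
If $\psi>1$ at some point, then $\psi$ increases from that point on, which is
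impossible. So $\psi\le1$.

Suppose that $\mu\psi\ge3$ somewhere, and consider the largest $r<R$ with
$\mu\psi=3$. At this point $(\mu\psi)'\le0$ and $\mu\ge3$. But
$z\mu'=-2x(\mu+3)$ and $K>\lambda=\mu-2+4x$, so
\[
z(\mu\psi)'=3K-\mu-6x\Big(1+\frac3\mu\Big)>3(\mu-2+4x)-\mu-12x=2\mu-6\ge0 .
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose first that $R<\pi/2$ and that $\int_Mb_s\ge0$ for all $s\le R$.
Integrate \eqref{one} over $B_R$. Fubini's theorem applies by \eqref{L1}, and
Lemma~\ref{family} gives
\begin{equation}\label{final}
V(R)=\int_{B_R}\phi_R+\int_0^R\kappa(s)\Big(\int_{B_s}\phi_s\Big)ds\le V_0(R).
\end{equation}

By \eqref{zhang} there is $R_0\le\pi/2$ with $V_0(R_0)=\Vol(M)$. For
$R\ge R_0$ the inequality is trivial. So it suffices to show that
$\int_Mb_s>0$ for all $s<R_0$. This is true for small $s$. If $s<R_0$ were the
first zero, then \eqref{final} would give $V\le V_0$ on $(0,s]$. By \eqref{ode}
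and \eqref{model} we would get
\[
\int_Mb_s=\Vol(M)-\int_0^sb_s'V\ge\Vol(M)-\int_0^sb_s'V_0>\Vol(M)-V_0(s)>0,
\]
a contradiction. This proves the inequality.

Now let $V(R)=V_0(R)$. If $R\ge\pi/2$, the equality case of \eqref{zhang}
applies. Assume $R<\pi/2$. Then $R\le R_0$, and \eqref{final} forces equality
in \eqref{Is} for all $s\le R$. Hence $V=V_0$ on $(0,R]$. Let $s_0\in[0,R]$ be
maximal such that, along every unit-speed geodesic $\gamma$ from $p$, the
Jacobi operator on $[0,s_0)$ is that of $M_2$. This means that it equals $4$ on
$J\gamma'$ and $1$ on $\{\gamma',J\gamma'\}^\perp$. Suppose that $s_0<R$.

The injectivity radius at $p$ exceeds $s_0$. Indeed, if $s_0>0$, then $\exp_p$
is nonsingular on the closed ball of radius $s_0$, and its Jacobian agrees with
that of the model on this ball and to infinite order along its boundary. If two
vectors in this ball had the same image, the ball of radius $s_0+t$ would cover
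a set of volume at least $C^{-1}t^{2n}$ twice. This would give
$V(s_0+t)<V_0(s_0+t)$ for small $t>0$.

Take $s$ slightly larger than $s_0$. The function $\chi$ from the proof of
Lemma~\ref{family} is now $C^{1,1}$, so \eqref{bochner} applies to it. With
$b=b_s$, we obtain
\[
\int_M\big((b+\Delta\chi)^2-(\Box\chi)^2\big)
\ge\int_M\phi_s+2\int_M\big(\Ric-2(n+1)g\big)(\nabla\chi,\nabla\chi).
\]
On $\{\eps<r<s\}$ the left integrand factors as $X_1X_2$, where
\[
X_1=w_s(\Delta^\perp r-2m\cot r)\le0,\qquad
X_2=\frac{Z(s)}Z+X_1+2w_s(\alpha-2\cot2r).
\]
We have $w_s\le CZ(s)/Z$, and both brackets tend to $0$ uniformly on $B_s$ as
$s\downarrow s_0$. So $X_2>0$ if $s$ is close to $s_0$. As $\eps\to0$, the
contribution of $B_\eps$ to the left side is at most
$\frac{\pi^n}{n!}Z(s)^2+o(1)$. Equality in \eqref{Is} therefore forces $X_1=0$
and $\Ric(\nabla r,\nabla r)=2(n+1)$ on $B_s\setminus\{p\}$. By the equality
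case of \eqref{perp}, the Jacobi operator is that of $M_2$ on $[0,s)$. This
contradicts the choice of $s_0$.

Thus $s_0=R$. Since $J$ is parallel, the exponential maps define a holomorphic
local isometry from the model ball onto $B_R$. It is injective because the
volumes agree.
\end{proof}

\section{Examples}

Here we prove Theorem~\ref{B}. Hermitian operators on $\Sym^2T^{1,0}M$
correspond exactly to algebraic K\"ahler curvature tensors \cite{CV}, and we
identify the two. We first show that the curvature along a minimal geodesic can
be prescribed. The logarithmic cut-off below is the device behind the local
flexibility lemma of Gromov and B\"ar--Hanke \cite{BH}. We must check in
addition that the geodesic stays minimal.

\begin{prop}\label{flex}
Let $(M,g_0)$ be a compact K\"ahler manifold on which $\sR_0-2c\cdot\id$ is
$k$-positive. Let $\gamma:[0,\ell]\to M$ be the unit-speed minimal geodesic
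from $p$ to $q\in\Omega_p$. Let $T$ be a smooth field of curvature tensors
along $\gamma$ such that $T-2c\cdot\id$ is $k$-positive, and such that the
index form $I_T$ is positive definite on normal fields vanishing at both ends.
Then $M$ has a K\"ahler metric $g$ satisfying $(P_{k,c})$ such that
\begin{enumerate}
\item along $\gamma$, $g$ agrees with $g_0$ to first order and $\sR_g=T$;
\item $\gamma$ is minimal for $g$, and $q$ is not a cut point of $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $\gamma$ slightly. Since $k$-positivity is an open convex condition, we
can extend $T$ within this condition so that $T=\sR_0$ near the new ends. Let
$(t,y)$, $y\in\mathbb R^{2n-1}$, be Fermi coordinates for a parallel unitary
frame. They give linear complex coordinates $(z_1,\mathbf z)$ on each
$T_{\gamma(t)}M$, with $y=(\operatorname{Im}z_1,\mathbf z)$.

Let $\mathbf a,\mathbf b$ be multi-indices of length at most $2$. The part of
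bidegree $(2,2)$ of
$(\operatorname{Im}z_1)^{4-|\mathbf a|-|\mathbf b|}
\mathbf z^{\mathbf a}\bar{\mathbf z}^{\mathbf b}$ is a nonzero multiple of
$z_1^{2-|\mathbf a|}\bar z_1^{2-|\mathbf b|}
\mathbf z^{\mathbf a}\bar{\mathbf z}^{\mathbf b}$. So there is a real function
$P(t,y)$, homogeneous quartic in $y$ and compactly supported in $t$, with
$-P_{i\bar jk\bar l}=(T-\sR_0)_{i\bar jk\bar l}$ along $\gamma$.

Fix a smooth function $\eta_0:\mathbb R\to[0,1]$ that equals $1$ on
$(-\infty,-1]$ and $0$ on $[0,\infty)$. Put
\[
\eta(\varrho)=\eta_0\big(\eps\log(\varrho/\eps)\big),\qquad
\omega=\omega_0+\ddb\big(\eta(|y|)P\big).
\]
Then $\varrho^i|\eta^{(i)}|\le C\eps$ for $1\le i\le4$. Hence (1) holds, and
$g\to g_0$ in $C^1$ as $\eps\to0$. On $\{|y|\le\eps\}$ we have
\[
\sR_g(t,y)=(1-\eta)\,\sR_0(t,0)+\eta\,T(t)+O(\eps).
\]
By convexity, $g$ satisfies $(P_{k,c})$ for small $\eps$.

By the Arzel\`a--Ascoli theorem, minimal $g$-geodesics from $p$ to $q$ converge
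to $\gamma$ in $C^1$ as $\eps\to0$. So they are graphs $y(t)$ with
$y(0)=y(\ell)=0$ and $\|y\|_{C^1}\to0$. Let $Q_t(y)$ be the part quadratic in
$y$ of the $tt$-component of the symmetric tensor defined by $\ddb P$. This
tensor vanishes to second order along $\gamma$ and changes the curvature there
to $T$. Hence $I_T(y)=I_0(y)+\int Q_t(y)\,dt$, where $I_0$ is the index form of
$g_0$. The $g$-length of the graph is
\[
\ell+\frac12I_0(y)+\frac12\int_0^\ell\eta(|y|)\,Q_t(y)\,dt
+o(1)\|y\|^2_{W^{1,2}} .
\]
Suppose that $Y=\max|y|>0$. Then
\[
|\eta(|y|)-\eta(Y)|\,|y|^2\le C\eps|y|^2\log(Y/|y|)\le C\eps Y^2
\le C'\eps\|y\|_{W^{1,2}}^2 .
\]
So the length equals
\[
\ell+\frac12\big((1-\eta(Y))I_0(y)+\eta(Y)I_T(y)\big)+o(1)\|y\|_{W^{1,2}}^2 .
\]
Both index forms are coercive, so this exceeds $\ell$ for small $\eps$, a
contradiction. Thus $\gamma$ is the only minimal geodesic from $p$ to $q$.
Since $I_T>0$, $q$ is not conjugate to $p$, and (2) follows.
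\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, parts (1) and (2)]
Let $(M,g_0)$ and $\gamma$ be as in Proposition~\ref{flex}, and let $\beta$ be
admissible. We claim that the supremum is at least $\mathcal D_\beta$. Let
$\Pi$ be the orthogonal projection onto $E\otimes E$, where
$E=(\gamma'-\sqrt{-1}J\gamma')/\sqrt2$. Choose smooth $\beta_i\ge0$ with
$\beta_i\to\beta$ in $L^1$, and put
\[
T_i=(2c+4\beta_i+1/i)\,\id-4k\beta_i\,\Pi .
\]
Then $T_i-2c\cdot\id$ is $k$-positive. The Jacobi operator of $T_i$ equals
$2c-4(k-1)\beta_i+1/i$ on $J\gamma'$, and $c/2+\beta_i+1/(4i)$ on
$\{\gamma',J\gamma'\}^\perp$. The corresponding scalar solutions converge in
$C^1$ to the solutions of \eqref{FG}. So for large $i$,
Proposition~\ref{flex} applies, and the resulting metrics have
$\Delta r(q)\to\mathcal D_\beta$. This proves the claim.

(1) Take a manifold satisfying $(P_{k,2})$ with diameter greater than $\ell$.
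Shrink its metric slightly, so that the curvature condition becomes strict. Let
$\gamma$ be the initial segment of length $\ell$ of a longer minimal geodesic.
The proof of Theorem~\ref{A} provides an admissible $\beta$ with
$\mathcal D_\beta=\Lambda(\ell)$. So the supremum is $\Lambda(\ell)$.

For $\ell<\pi/2$, the functional $Q$ without the constraint $h^2\ge\theta f^2$
has minimum $\Lambda_0(\ell)$, attained only at
$(f,h)=(\sin2t/\sin2\ell,\ \sin t/\sin\ell)$. If $\ell>r_*$, this pair violates
the constraint near $t=0$. Hence $\Lambda(\ell)>\Lambda_0(\ell)$.

(2) Take $M=M_{c'}$ with $c'>\max\{c,0\}$ and $\diam M_{c'}>\ell$. For $N>0$,
let $\beta=(N/\delta)\mathbf 1_{[\ell-\delta,\ell]}$. This is admissible for
small $\delta$, and
\[
\mathcal D_\beta\longrightarrow\mathcal D_0+\big(4(k-1)-2m\big)N
\qquad(\delta\to0).
\]
The coefficient of $N$ is positive when $k>(n+1)/2$, and $N$ is arbitrary.
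\end{proof}

These perturbations hardly change distances. The last assertion of
Theorem~\ref{B} needs a global construction.

\begin{prop}
There is a K\"ahler metric on $\CP^n$ that satisfies $(P_{2,1})$ and has
diameter greater than $\diam M_1=\pi/\sqrt2$.
\end{prop}

\begin{proof}
Let $\omega_0$ be the metric of $M_1$. For a closed real $(1,1)$-form $\eta$,
the curvature operator of $\omega_0+\eps\eta$ is
$2\cdot\id+\eps S(\eta)+O(\eps^2)$. Here $S$ is linear, and
$S(-\omega_0)=2\cdot\id$.

Let $\Sigma=\{Z_2=\dots=Z_n=0\}$ be the line through $p=[1:0:\dots:0]$ and
$q=[0:1:0:\dots:0]$, and let $\mathcal N$ be its normal bundle. On $\Sigma$ put
$x=|Z_1|^2/|Z|^2$. We consider only forms invariant under
$U(1)\times U(n-1)$. Along $\Sigma$, the operator $S(\eta)$ then acts by
scalars $S_0(x)$, $S_1(x)$, $S_2(x)$ on $\Sym^2T\Sigma$,
$T\Sigma\odot\mathcal N$ and $\Sym^2\mathcal N$ respectively.

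The line $\Sigma$ is a totally geodesic surface of revolution with curvature
$2+\eps S_0+O(\eps^2)$. The length of its meridians is the first zero of the
solution of the Jacobi equation. So the derivative of this length in $\eps$ is
a negative multiple of
\[
\mathcal I(\eta)=\int_0^1\sqrt{x(1-x)}\,S_0\,dx .
\]
The meridians are the only minimal $\omega_0$-geodesics from $p$ to $q$. Hence
$d(p,q)$ has the same right derivative. It therefore suffices to find $\eta$
such that $S(\eta)$ is $2$-positive and $\mathcal I(\eta)<0$.

\emph{Step 1: a variation that works near $\Sigma$.} Choose smooth positive
probability densities $\rho_1,\rho_2$ on $[0,1]$, symmetric about $1/2$, with
$\rho_1$ concentrated near $1/2$ and $\rho_2$ near the endpoints. We construct
$\eta_0=-\omega_0+\ddb\phi$ with
\[
S_0=4\rho_2-2\rho_1,\qquad S_1=2\rho_1,\qquad S_2\text{ large}.
\]
The function $S_0-2$ is orthogonal to the spherical harmonics of degrees $0$
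and $1$ on $\Sigma$. These span the cokernel of the linearized Gauss curvature
acting on potentials, so we obtain $S_0$ by choosing $\phi|_\Sigma$. Since
$\mathcal N=\mathcal O(1)^{\oplus m}$ and the area of $\Sigma$ is multiplied by
$1-\eps$, every invariant extension of $\phi|_\Sigma$ has $\int_0^1S_1\,dx=2$.

Let $\varsigma=\sum_{i\ge2}|Z_i|^2/|Z|^2$. Adding $\phi_1\varsigma$ to $\phi$
leaves the metric of $\Sigma$ unchanged and, to first order, multiplies the
metric of $\mathcal N$ by $1+\eps\phi_1$. This changes $S_1$ by
$-\Delta_\Sigma\phi_1$, so we can arrange $S_1=2\rho_1$. Finally, subtracting a
large multiple of $\varsigma^2$ makes $S_2$ large without changing $S_0$ and
$S_1$. Now $\mathcal I(\eta_0)<0$, and $S(\eta_0)$ is $2$-positive on a
neighbourhood $U$ of $\Sigma$.

\emph{Step 2: positivity away from $\Sigma$ at small cost.} We use Calabi's
ansatz \cite{Cal} centred at $p$. Let $\varphi$ be smooth on $[0,1]$ and
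positive inside, with $\varphi(0)=\varphi(1)=0$ and
$\varphi'(0)=-\varphi'(1)=1$. It is the momentum profile of a $U(n)$-invariant
K\"ahler metric on $\CP^n$, and $\varphi=x(1-x)$ gives $\omega_0$. Let $E_p$ be
the tangent direction of the lines through $p$. The eigenvalues of $\sR$ on
$\Sym^2E_p$, $E_p\odot E_p^\perp$ and $\Sym^2E_p^\perp$ are
\[
-\varphi'',\qquad -2(\varphi/x)',\qquad 2(x-\varphi)/x^2 .
\]
For an integer $N\ge2$ and $\delta=1/N$, put
\[
u=\frac x{x+\delta}+\frac{x^N}{(N-1)(1+\delta)^2},
\]
so that $u(0)=0$ and $u'(1)=u(1)$. Take
$\varphi=x(1-x)-\eps x\,(u-u(1)x)$, and multiply the metric by $1-\eps u(1)$.
For the resulting variation $\eta_p$, the eigenvalues of $S(\eta_p)$ are
\[
(xu)''\ge0,\qquad 2u'\ge0,\qquad 2u/x\ge1 .
\]
Thus $S(\eta_p)\ge0$ everywhere. Away from $p$ we have $S(\eta_p)\ge\Pi_p$,
where $\Pi_p$ is the projection onto $\Sym^2E_p^\perp$. The function $(xu)''$
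has bounded integral and tends to $0$ locally uniformly in $(0,1)$. So
$\mathcal I(\eta_p)\to0$ as $N\to\infty$. Define $\eta_q$ and $\Pi_q$ in the
same way.

\emph{Step 3.} Off $\Sigma$ we have $E_p\ne E_q$, so the kernel of
$\Pi_p+\Pi_q$ is the line $E_p\odot E_q$. Hence $\Pi_p+\Pi_q$ is uniformly
$2$-positive outside $U$. So there is $C>0$, independent of $N$, such that
$S(\eta)$ is $2$-positive on $\CP^n$ for $\eta=\eta_0+C(\eta_p+\eta_q)$. For
large $N$ we also have $\mathcal I(\eta)<0$.
\end{proof}

After rescaling, this gives $D(n,k)\ge D(n,2)>\pi/2$ and completes the proof of
Theorem~\ref{B}.

\end{document}
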